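\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\llangle}{\langle\!\langle}
\newcommand{\rrangle}{\rangle\!\rangle}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\st}{|{\cal S}\rangle}
\newcommand{\ste}[1]{|{\cal S};#1\rangle}
\newcommand{\cR}{\check R}

\begin{document}

\begin{center}
{\LARGE\sffamily Matrix ansatz and transfer matrix of open exclusion processes.\\[1.2ex]
A proof with one extra site}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Crampe, Ragoucy and Vanicat showed that the inhomogeneous matrix ansatz of the open
asymmetric and symmetric exclusion processes is an eigenvector of the transfer matrix, and
they computed its eigenvalue. We give a direct proof. The double-row monodromy matrix acts
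trivially, up to a reflection, on the matrix ansatz with one extra site. We write this fact at
two values of the spectral parameter and subtract. The difference is the eigenvalue equation.
The proof treats both models at once and needs neither interpolation nor the commutativity of
the transfer matrices.
\end{abstract}

\section*{Introduction}

The asymmetric simple exclusion process (ASEP) with two reservoirs, and its symmetric version
(SSEP), can be solved from two sides. The matrix ansatz \cite{DEHP,sandow} writes the
stationary weights as words in two non-commuting generators. Sklyanin's construction
\cite{Skl} places the Markov matrix in a family of transfer matrices $t(x)$, those of the XXZ
chain with non-diagonal boundaries. Following Sasamoto and Wadati \cite{SW}, Crampe, Ragoucy
and Vanicat \cite{CRV} joined the two sides by giving a spectral parameter to the generators.
The theorem of their paper that we prove again is the one of \cite[section 5]{CRV}: for the
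ASEP and the SSEP, the resulting vector is an eigenvector of the inhomogeneous transfer matrix
for all $x$, with an explicit eigenvalue.

We know of two earlier routes that cover the asymmetric process. The first \cite{CRV,thesis}
evaluates $t(x)$ at $2L$ special points with the Yang--Baxter equation, doubles their number
by a crossing symmetry, bounds a degree and interpolates, one model at a time. The second
\cite{CGGW} combines the commutativity of the transfer matrices with the Perron--Frobenius
theorem, and leaves the eigenvalue to a separate computation.

Our route keeps $x$ arbitrary throughout. We regard the auxiliary space as a site $L+1$ and let
the matrix ansatz occupy it. The double-row monodromy matrix then only changes the sign of the
spectral parameter on this site. We use this at $x$ and at $-x-1$. The two vectors sitting on
the extra site differ by a \emph{numerical} vector, and this numerical vector is exactly what
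closes the trace in $t(x)$. The two identities thus supply the two terms of the eigenvalue,
see figure \ref{fig:plan}.

\begin{figure}[htb]
\[
\left.\begin{array}{l}
\text{extra site at } x\\[1ex]
\text{extra site at } -x-1,\ \text{and crossing}
\end{array}\right\}
\quad\xrightarrow{\ \text{subtract}\ }\quad t(x)\st=\lambda(x)\st
\]
\vspace{-3ex}
\caption{Plan of the proof.\label{fig:plan}}
\end{figure}

Section \ref{sec:def} defines the transfer matrix and the matrix ansatz in a notation common to
both models. Section \ref{sec:main} states the theorem, proves it, and compares the proof with
earlier work. Section \ref{sec:other} is a complement: it carries the result over to other
solutions of the exchange relations.

\section{Transfer matrix and matrix ansatz\label{sec:def}}

This section fixes the notation and checks the two local relations that the proof uses.

\subsection{Markov matrix and $q$-numbers}

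The configuration space is $(\CC^2)^{\otimes L}$, and subscripts indicate the factors on which
an operator acts. The Markov matrix is $M=B_1+\sum_{j=1}^{L-1}w_{j,j+1}+\overline B_L$. Its
local terms have rank one:
\begin{equation}\label{eq:local}
B=\begin{pmatrix}1\\-1\end{pmatrix}(-\alpha,\gamma),\qquad
w=\xi\,(0,-q,1,0),\qquad
\overline B=\begin{pmatrix}1\\-1\end{pmatrix}\ell,
\end{equation}
where $\xi=(0,1,-1,0)^t$ in the basis $00,01,10,11$, and $\ell=(-\delta,\beta)$. The parameters
are complex numbers with $q\neq0$. The SSEP is the case $q=1$.

Fix a value of $\log q$ and set $[x]=(q^x-1)/(q-1)$, with $[x]=x$ when $q=1$. We shall use
\begin{equation}\label{eq:rules}
[x]-[y]=q^y[x-y],\qquad [x+1]=1+q[x],\qquad [-x]=-q^{-x}[x].
\end{equation}
Four scalar functions describe the model:
\begin{equation}
\begin{aligned}
f(x)&=\frac{[x]}{[x+1]}, & a(x)&=1+\gamma[x]-\alpha[-x],\\
n(x)&=[x]-[-x], \qquad& b(x)&=1+\delta[x]-\beta[-x].
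\end{aligned}
\end{equation}
Put $\hat x=-x-1$. We write $n,a,b$ for the values at $x$ and $\hat n,\hat a,\hat b$ for the
values at $\hat x$. We also put $r=[x]-[\hat x]$ and $h=-r/\hat n$. By \eqref{eq:rules},
$r=q^{\hat x}[2x+1]$ and $\hat n=-q^{\hat x}[2x+2]$, and
\begin{equation}\label{eq:hat}
h=f(2x+1),\qquad [-\hat x]-[-x]=qr,\qquad q\,f(x)f(\hat x)=1 .
\end{equation}

\subsection{Transfer matrix}

Let $P$ be the permutation of $\CC^2\otimes\CC^2$ and $G=\operatorname{diag}(q,1)$. The
$R$-matrix is $R(x)=P\cR(x)$, and
\begin{equation}\label{eq:RK}
\cR(x)=1+f(x)\,w,\qquad K(x)=1+\frac na\,B,\qquad
\widetilde K(x)=\frac1b\,G\,\big(r\,\overline B+h\,b(x+1)\big).
\end{equation}
These are the matrices of \cite[section 2.4]{CRV}; the dictionary is in section \ref{sec:ex}.
The transfer matrix with inhomogeneities $\theta_1,\dots,\theta_L$ is
\begin{equation}
t(x)=\tr_0\Big(\widetilde K_0(x)\,R_{0L}(x-\theta_L)\cdots R_{01}(x-\theta_1)\,K_0(x)\,
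R_{10}(x+\theta_1)\cdots R_{L0}(x+\theta_L)\Big).
\end{equation}
We have $R_{0j}=P_{0j}\cR_{0j}$ and $R_{j0}=\cR_{0j}P_{0j}$, so each pair of $R$-matrices
carries the auxiliary space past one more site. Renaming this space $L+1$ at the end, we get
\begin{equation}\label{eq:t}
t(x)=\tr_{L+1}\big(\widetilde K_{L+1}(x)\,U_L(x)\big),
\end{equation}
where the double-row monodromy matrix $U_j(x)$ acts on the sites $1,\dots,j+1$ and is defined by
\begin{equation}\label{eq:U}
U_0(x)=K_1(x),\qquad
U_j(x)=\cR_{j,j+1}(x-\theta_j)\,U_{j-1}(x)\,\cR_{j,j+1}(x+\theta_j).
\end{equation}

\subsection{Matrix ansatz}

Let $E$, $D$, $\llangle W|$ and $|V\rrangle$ satisfy the relations of \cite{DEHP,sandow},
\begin{equation}\label{eq:DEHP}
DE-qED=D+E,\qquad \llangle W|(\alpha E-\gamma D)=\llangle W|,\qquad
(\beta D-\delta E)|V\rrangle=|V\rrangle .
\end{equation}
Only the linear form $X\mapsto\llangle W|X|V\rrangle$ on polynomials in $E$ and $D$ will matter.
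The inhomogeneous matrix ansatz is
\begin{equation}\label{eq:S}
\st=\llangle W|\,A(\theta_1)\otimes\dots\otimes A(\theta_L)\,|V\rrangle,\qquad
A(x)=\begin{pmatrix}E_x\\D_x\end{pmatrix}=\begin{pmatrix}E-[x]\\D-[-x]\end{pmatrix},
\end{equation}
where the entries are multiplied from left to right. Up to normalization, $A(x)$ is the vector
of \cite[section 4.3]{CRV}, and at $\theta_1=\dots=\theta_L=0$ the vector $\st$ is the usual
stationary state.

\paragraph{Bulk relation.} The vector $A(x)$ obeys the Zamolodchikov relation \cite{ZZ,SW,CRV}
\begin{equation}\label{eq:ZF}
\cR(x-y)\,A(x)\otimes A(y)=A(y)\otimes A(x).
\end{equation}
To check it, put $H=q^{-x}E+q^yD+(q-1)q^{-x}[x][y]$. Expanding with \eqref{eq:rules} and
\eqref{eq:DEHP} gives
\[
E_yD_x-E_xD_y=D_xE_y-D_yE_x=[x-y]\,H,\qquad D_xE_y-qE_xD_y=[x-y+1]\,H .
\]
Thus $A(y)\otimes A(x)-A(x)\otimes A(y)=[x-y]\,H\xi$ and $w\,A(x)\otimes A(y)=[x-y+1]\,H\xi$,
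which is \eqref{eq:ZF}.

\paragraph{Boundary relations.} By \eqref{eq:DEHP}, $\llangle W|(-\alpha,\gamma)A(-x)=-a\llangle W|$.
Moreover $A(-x)-A(x)=n\,(1,-1)^t$. This gives the first relation below, which is the
Ghoshal--Zamolodchikov relation \cite{GZ}. The second is a rewriting of the last equation in
\eqref{eq:DEHP}:
\begin{equation}\label{eq:GZ}
\llangle W|\,K(x)A(-x)=\llangle W|\,A(x),\qquad\qquad \ell\,A(x)|V\rrangle=b(x)\,|V\rrangle .
\end{equation}

\section{Eigenvalue equation\label{sec:main}}

We state the result and prove it in three steps. We then write it out for each model and compare
the proof with the earlier ones.

\paragraph{Theorem \cite{CRV}.}
\emph{For all $q\neq0$, all $\alpha,\beta,\gamma,\delta$, all $\theta_1,\dots,\theta_L$ and every
solution of \eqref{eq:DEHP}, the vector \eqref{eq:S} satisfies
\begin{equation}\label{eq:main}
t(x)\,\st=\lambda(x)\,\st,\qquad
\lambda(x)=1-\frac{\hat n^{-1}\,\hat a\,\hat b}{n^{-1}\,a\,b}\;
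\prod_{j=1}^Lq\,f(x-\theta_j)\,f(x+\theta_j),
\end{equation}
as an identity between meromorphic functions of $x$.}

\medskip
In the proof, $x$ avoids the discrete set of zeros of the denominators.

\subsection{One extra site\label{sec:extra}}

Let $\ste y=\llangle W|A(\theta_1)\otimes\dots\otimes A(\theta_L)\otimes A(y)|V\rrangle$ be the
matrix ansatz on $L+1$ sites. Then
\begin{equation}\label{eq:extra}
U_L(x)\,\ste{-x}=\ste x .
\end{equation}
Indeed, by \eqref{eq:ZF} the factors $\cR(x+\theta_j)$ in \eqref{eq:U} bring $A(-x)$ to the first
site. There $K(x)$ turns it into $A(x)$, by \eqref{eq:GZ}. The factors $\cR(x-\theta_j)$ then
bring $A(x)$ back to the last site.

\subsection{Crossing relation\label{sec:cross}}

Write $\Tr_kX=\tr_k(G_kX)=qX_{00}+X_{11}$, where $X_{00}$ and $X_{11}$ are the diagonal blocks of
$X$ with respect to site $k$. We show by induction on $j$ that
\begin{equation}\label{eq:cross}
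U_j(x)-h\,\Tr_{j+1}U_j(x)=\rho_j\,U_j(\hat x),\qquad
\rho_j=\frac{n\,\hat a}{\hat n\,a}\prod_{i=1}^jq\,f(x-\theta_i)\,f(x+\theta_i).
\end{equation}

\paragraph{The boundary.} By \eqref{eq:hat}, $n-\hat n=(1+q)r$ and $a-\hat a=(q\alpha+\gamma)r$.
Hence
\[
\Tr(a+nB)=(1+q)a-(q\alpha+\gamma)n=\frac{n\hat a-\hat na}{r}.
\]
Since $h=-r/\hat n$, we get $a+nB-h\Tr(a+nB)=\frac n{\hat n}(\hat a+\hat nB)$. This is
\eqref{eq:cross} for $j=0$.

\paragraph{Adding a site.} Put $f_\pm=f(x\pm\theta_j)$. We need one scalar identity,
\begin{equation}\label{eq:scalar}
1-qf_-f_+=h\,(1+q-qf_--qf_+).
\end{equation}
It holds because, after multiplication by $[x-\theta_j+1][x+\theta_j+1]$, the left side becomes
$[2x+1]$ and the bracket on the right becomes $[2x+2]$.

Let $w=w_{j,j+1}$. For any operator $X$ on the sites $1,\dots,j$, one reads from
\eqref{eq:local} that
\begin{equation}\label{eq:TL}
wXw=-(\Tr_jX)\,w,\qquad \Tr_{j+1}w=-q .
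\end{equation}
Take $X=U_{j-1}(x)$ and $\tau=\Tr_jX$, which commutes with $w$. Then
\[
U_j(x)=X+f_-\,wX+f_+\,Xw-f_-f_+\,\tau w,\qquad
\Tr_{j+1}U_j(x)=(1+q-qf_--qf_+)X+qf_-f_+\,\tau .
\]
Put $Y=X-h\tau$. By \eqref{eq:scalar}, the left side of \eqref{eq:cross} equals
\begin{equation}\label{eq:lhs}
qf_-f_+\,Y+f_-\,wX+f_+\,Xw-f_-f_+\,\tau w .
\end{equation}
On the other side, $Y=\rho_{j-1}U_{j-1}(\hat x)$ by induction, and
$f(\hat x\mp\theta_j)=1/(qf_\pm)$ by \eqref{eq:hat}. So
\begin{align*}
\rho_j\,U_j(\hat x)&=qf_-f_+\Big(1+\frac{w}{qf_+}\Big)\,Y\,\Big(1+\frac{w}{qf_-}\Big)\\
&=qf_-f_+\,Y+f_-\,wX+f_+\,Xw-\Big(h(f_-+f_+)+\frac{1-(1+q)h}{q}\Big)\tau w .
\end{align*}
The last bracket is $f_-f_+$, again by \eqref{eq:scalar}. We recover \eqref{eq:lhs}, and
\eqref{eq:cross} is proved.

\subsection{Subtraction\label{sec:sub}}

Let $U=U_L(x)$ and $\Tr=\Tr_{L+1}$, and let the row vector $\ell$ act on the extra site. By
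\eqref{eq:GZ}, $\ell\,\ste y=b(y)\st$. Apply $\ell$ to \eqref{eq:extra}, first at $x$ and then at
$\hat x$. In the second case multiply by $\rho_L$, use \eqref{eq:cross}, and note that
$-\hat x=x+1$. We obtain
\begin{align}
\ell\,U\,\ste{-x}&=b\,\st,\label{eq:one}\\
\ell\,U\,\ste{-\hat x}-h\,b(x+1)\,(\Tr U)\st&=\rho_L\,\hat b\,\st.\label{eq:two}
\end{align}
The generators $E$ and $D$ cancel in the difference $A(-x)-A(-\hat x)$, which equals
$r\,(q,-1)^t$ by \eqref{eq:hat}. As $(q,-1)^t\,\ell=G\overline B$, it follows that
\[
\ell\,U\big(\ste{-x}-\ste{-\hat x}\big)=r\,\ell\,U\big(\st\otimes(q,-1)^t\big)
=r\,\Tr\big(\overline B_{L+1}U\big)\st .
\]
Subtracting \eqref{eq:two} from \eqref{eq:one} therefore gives
\begin{equation}
\Tr\Big(\big(r\,\overline B_{L+1}+h\,b(x+1)\big)\,U\Big)\st=\big(b-\rho_L\,\hat b\big)\st .
\end{equation}
By \eqref{eq:RK} and \eqref{eq:t}, the operator on the left is $b\,t(x)$. The scalar on the right
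is $b\,\lambda(x)$. This proves the theorem. \hfill$\square$

\subsection{Examples\label{sec:ex}}

We translate the formulas into the notation of \cite{CRV}.

\paragraph{SSEP model.} Here $f=x/(x+1)$, $n=2x$, $a=1+(\alpha+\gamma)x$, $b=1+(\beta+\delta)x$,
$r=2x+1$ and $h=(2x+1)/(2x+2)$. The matrices \eqref{eq:RK} become those of
\cite[section 2.4.3]{CRV}, and
\begin{equation}
\lambda=1+\frac{x}{x+1}\ \frac{(x+1)(\alpha+\gamma)-1}{x(\alpha+\gamma)+1}\
\frac{(x+1)(\beta+\delta)-1}{x(\beta+\delta)+1}\
\prod_{j=1}^L\frac{x^2-\theta_j^2}{(x+1)^2-\theta_j^2}.
\end{equation}

\paragraph{ASEP model.} The multiplicative parameters of \cite{CRV} are $z=q^x$ and
$\zeta_j=q^{\theta_j}$, and the vector $A$ used there is $1-q$ times ours. Put
\[
\begin{aligned}
k(z)&=(q-1)z\,a=(z-1)(\alpha+z\gamma)+z(q-1),\\
m(z)&=(q-1)z\,b=(z-1)(\beta+z\delta)+z(q-1).
\end{aligned}
\]
Then $f=(z-1)/(qz-1)$ and
\[
K=1+\frac{z^2-1}{k(z)}\,B,\qquad
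\widetilde K=\frac{qz^2-1}{q\,m(z)}\;G\,\Big(\overline B+\frac{m(qz)}{q^2z^2-1}\Big),
\]
which are the matrices of \cite[section 2.4.1]{CRV}. The eigenvalue is
\begin{equation}
\begin{aligned}
\lambda=1+{}&\frac{(qz-1)(qz\alpha+\gamma)+qz(1-q)}{k(z)}\
\frac{(qz-1)(qz\beta+\delta)+qz(1-q)}{m(z)}\\
&\times q^{L-1}\,\frac{z^2-1}{q^2z^2-1}\
\prod_{j=1}^L\frac{(z-\zeta_j)(z\zeta_j-1)}{(qz-\zeta_j)(qz\zeta_j-1)} .
\end{aligned}
\end{equation}
Both eigenvalues agree with \cite[section 5.2]{CRV}.

\subsection{Comparison with earlier proofs}

The closest earlier work is \cite{CRV} itself. Carrying a factor $A$ along the chain and
reflecting it is an idea of \cite{SW,CRV}. In \cite{CRV} the travelling factor is one of the
$A(\theta_j)$. This ties $x$ to $\pm\theta_j$, and it is the reason why interpolation is needed
there, as well as in \cite{thesis}. In \eqref{eq:extra} the travelling factor is an additional
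one, so $x$ is free, and the inhomogeneities need not be distinct.

The crossing relation \eqref{eq:cross} is not new. It is a form of the parity relations of the
reflection algebra, which go back to \cite{Skl}. In the separation of variables they serve to
express $t(x)$ through one entry of the monodromy matrix at two points \cite{Nic,FKN}. We proved
it from the Temperley--Lieb type identities \eqref{eq:TL}, so that nothing has to be quoted.

The argument of \cite{CGGW} applies to any number of species, which ours does not. It rests on
Sklyanin's commutativity theorem, hence on the Yang--Baxter equation, the two reflection
equations and crossing unitarity. Our proof calls on none of these, and it produces the
eigenvalue together with the eigenvector. Two further approaches are related. Lazarescu and
Pasquier \cite{LP} connect the matrix ansatz to a $Q$-operator with a two-term $T$--$Q$ relation.
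For the SSEP, Frassek \cite{Fra} obtains the steady state from a reference state of the chain
with diagonal boundaries.

The step that we have not found elsewhere is the subtraction of section \ref{sec:sub}, with the
remark that $A(-x)-A(-\hat x)$ is the numerical vector which appears in $\widetilde K(x)$.

\section{Other solutions of the exchange relations\label{sec:other}}

The theorem concerns the matrix ansatz \eqref{eq:S}, which is the solution constructed in
\cite{CRV} for these two models. One may also start from an arbitrary $A(x)$ which satisfies
\eqref{eq:ZF}, the first relation of \eqref{eq:GZ}, and its right-hand analogue
\begin{equation}\label{eq:GZr}
\overline K(-x)A(x)|V\rrangle=A(-x)|V\rrangle,\qquad \overline K(-x)=1+\frac nb\,\overline B .
\end{equation}
For \eqref{eq:S}, this follows from the second relation of \eqref{eq:GZ}. We explain here why
the more general starting point gives nothing new. This section is not used above.

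\subsection{Exclusion processes}

Assume that $\ker M$ has dimension one, as in \cite[section 1.3]{CRV}. This covers every open
ASEP or SSEP, that is, $q>0$ and non-negative rates which are not all zero. Indeed, the empty or
the full configuration can then be reached from any other. We show that \eqref{eq:main} holds for
every solution $A(x)$ such that $\st$ is continuous in $\theta=(\theta_1,\dots,\theta_L)$. The
uniqueness argument is of the kind used in \cite{CGGW}.

Let $\Sigma=U_{L-1}(\theta_L)\,\overline K_L(-\theta_L)$. Relation \eqref{eq:extra} holds for any
solution, and with \eqref{eq:GZr} it gives $\Sigma\st=\st$. At $\theta=(0,\dots,0,\epsilon)$ one
has $\Sigma=1+2[\epsilon]M+O(\epsilon^2)$. So $\ker(\Sigma-1)$ has dimension at most one for
generic $\theta$. By continuity, it is enough to show that $\Sigma-1$ and $t(x)-\lambda(x)$ have
a common non-zero null vector for generic $x$ and $\theta$.

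This is the vanishing of the maximal minors of the matrix formed by stacking the two operators.
These minors are meromorphic in $\log q$, the rates, $x$ and $\theta$. For $0<q<1$ and positive
rates with $\alpha\beta>\gamma\delta$, it is known that \eqref{eq:DEHP} has a solution with
$\llangle W|(D+E)^L|V\rrangle\neq0$ (see \cite[Theorem 1 and section 2]{BS}, where the linear
form is constructed). For such parameters and small $\theta$, the vector \eqref{eq:S} is not
zero, and by the theorem it is a common null vector. The minors thus vanish on an open set of
real values, hence identically.

\subsection{General $R$-matrices}

Two other statements of \cite{CRV} hold for any integrable model. Their proofs are already short,
and we only record them in the present notation.

First, the exchange relations contain the matrix ansatz \cite{SW,CRV}. Suppose that
$\cR(x)=1+cx\,w$, $K(x)=1+2cx\,B$ and $\overline K(x)=1-2cx\,\overline B$ to first order in $x$,
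and put $s=A(0)$, $\bar s=A'(0)/c$. The first-order terms of the three exchange relations are
\[
w\;s\otimes s=s\otimes\bar s-\bar s\otimes s,\qquad
\llangle W|Bs=\llangle W|\bar s,\qquad \overline B\,s|V\rrangle=-\bar s|V\rrangle .
\]

Second, $t(\pm\theta_j)\st=\st$. Here one assumes $\cR(0)=1$, the Yang--Baxter equation, and the
duality $\overline K_1(-x)=\tr_2\big(\widetilde K_2(x)\cR_{12}(2x)\big)$. Then \eqref{eq:t} gives
$t(\theta_L)=\Sigma$ and $t(-\theta_L)=\overline K_L(\theta_L)\,U_{L-1}(-\theta_L)$, and both fix
$\st$ by \eqref{eq:extra} and \eqref{eq:GZr}. The matrix $\cR_{j,j+1}(\theta_j-\theta_{j+1})$
exchanges $\theta_j$ and $\theta_{j+1}$, in $\st$ by \eqref{eq:ZF} and, acting by conjugation, in
$t(x)$ by the Yang--Baxter equation. So the case of any $j$ reduces to $j=L$.

\section{Conclusion}

The eigenvalue equation of \cite{CRV} is the difference of two copies of one exchange identity on
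$L+1$ sites. Apart from that identity, the proof needs a $2\times2$ computation at the left
boundary and a one-site induction step. It is the same for the ASEP and the SSEP, and it puts no
condition on the rates or on the inhomogeneities.

Two features of the single-species process were essential: $w$ has rank one, and $A(x)-A(y)$ is a
numerical vector. It would be interesting to know what replaces the subtraction for the
multi-species processes of \cite{CGGW}, or for the reaction-diffusion model of \cite{CRV}, where
these features are lost.

\end{document}
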